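\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\ev[2]{\langle#1,#2\rangle}
\newcommand\SES[5]{0\longrightarrow #1\xrightarrow{\ #4\ }#2\xrightarrow{\ #5\ }#3\longrightarrow 0}
\DeclareMathOperator\im{im}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Ind{Ind}

\begin{document}

\title[Extension and factorization in Fr\'echet spaces]{An extension result for Fr\'echet spaces and the failure of the Davis--Figiel--Johnson--Pe{\l}czy\'nski factorization}
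\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the factorization theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski fails for Fr\'echet spaces and for $(LB)$-spaces. More precisely, we construct an operator between separable Fr\'echet spaces that maps bounded sets to relatively compact sets, although every Fr\'echet space through which it factors contains all separable Fr\'echet spaces. We also prove that the factorization theorem holds for operators with values in a given Fr\'echet space only if that space is reflexive. This rests on an extension theorem: every separable Fr\'echet space $Z$ fits into an exact sequence of Fr\'echet spaces
\[ \SES{X}{Y}{Z}{\iota}{Q} \]
such that $Q$ maps bounded sets to relatively compact sets and every unconditionally converging operator from $X$ into a Fr\'echet space extends to $Y$. The proof follows the approach to extension problems via the derived projective limit used by Debrouwere and Neyt \cite{DN}.
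\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Davis, Figiel, Johnson and Pe{\l}czy\'nski \cite{DFJP}, every weakly compact operator between Banach spaces factors through a reflexive Banach space. Similar theorems hold for many other operator ideals \cite{Heinrich}. They allow one to turn questions about operators into questions about spaces. This article determines what is left of this principle for Fr\'echet spaces and $(LB)$-spaces.

An operator between locally convex spaces is called \emph{reflexive} if it maps bounded sets to relatively weakly compact sets, and \emph{Montel} if it maps bounded sets to relatively compact sets. An operator that factors through a reflexive (Montel) space is reflexive (Montel). The factorization problem asks for the converse.

\begin{problem}\label{problem}
\emph{Does every reflexive operator between Fr\'echet spaces factor through a reflexive Fr\'echet space? Does every Montel operator between Fr\'echet spaces factor through a Fr\'echet--Montel space? What happens for complete $(LB)$-spaces?}
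\end{problem}

Grothendieck \cite{Gro} showed that a reflexive operator from a quasinormable space into a Banach space maps some neighbourhood of zero to a relatively weakly compact set. If the domain is quasinormable, the first question is therefore answered positively by applying \cite{DFJP} to each local Banach space of the range. Such a reduction to Banach spaces is impossible in general, since K\"othe and Grothendieck found a Fr\'echet--Montel space that has $\ell^1$ as a quotient \cite[\S 31.5]{Kothe}. Dierolf and Doma\'nski \cite{DD} studied the problem for Montel operators and tied it to other questions in the structure theory of $(LB)$-spaces. D\'{\i}az and Doma\'nski \cite{DiazD} answered the first two questions positively for operators defined on a distinguished K\"othe echelon space of order one. Bonet and Wright \cite{BW} showed that a weakly compact operator from a Banach space into a complete $(LB)$-space need not factor through a reflexive \emph{Banach} space. As far as we know, Problem \ref{problem} has not been settled in the literature.

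We show that the answer is negative, and that it stays negative if one weakens the conclusion or restricts the range space.
\begin{itemize}
\item[(1)] There is a Montel operator between separable Fr\'echet spaces such that every Fr\'echet space through which it factors contains every separable Fr\'echet space (Theorem \ref{t:universal}). Hence reflexivity cannot be replaced by any isomorphic property that passes to closed subspaces and fails for at least one separable Fr\'echet space.
\item[(2)] There is a separable Fr\'echet space $Y$ such that, for \emph{every} non-reflexive Fr\'echet space $G$, some Montel operator $Y\to G$ factors through no reflexive Fr\'echet space (Theorem \ref{t:range}). A Montel operator need not even be a product of two reflexive operators between Fr\'echet spaces (Theorem \ref{t:irreducible}).
\item[(3)] On \emph{every} non-reflexive complete $(LB)$-space, in particular on every non-reflexive Banach space, there is a compact operator into a complete $(LB)$-space that factors through no reflexive $(DF)$-space (Theorem \ref{t:LB}).
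\end{itemize}
Statements (2) and (3) also hold with ``Montel'' in place of ``reflexive''.

Our starting point is that factorization is governed by an extension problem. Consider an exact sequence of Fr\'echet spaces
\begin{equation}\label{ses}
\SES{X}{Y}{Z}{\iota}{Q}
\end{equation}
and a factorization $Q=S_2\circ S_1$ through a Fr\'echet space $E$. If $S_1\circ\iota:X\to\ker S_2$ extends to an operator $Y\to\ker S_2$, then $Z$ is isomorphic to a complemented subspace of $E$. We thus look for sequences \eqref{ses} in which $Q$ is Montel and yet many operators on $X$ extend to $Y$.

For exact sequences of $(LB)$-spaces, the extension problem was studied by Debrouwere and Neyt \cite{DN}, building on work of Vogt. They solve it on each Banach step and then glue the solutions by the abstract Mittag-Leffler procedure, the obstruction being an element of the derived projective limit of a spectrum of spaces of operators \cite[Subsection 3.3]{DN}. In Section \ref{s:main} we follow the same two steps, with one difference. In \cite{DN} the whole derived projective limit vanishes, which is not true in our situation (Remark \ref{r:nonzero}). Instead, we design \eqref{ses} so that the particular obstruction attached to an unconditionally converging operator vanishes.

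Section \ref{s:frechet} contains the proof of (2). In Section \ref{s:universal} we prove (1) by a second gluing argument for the same exact sequence, combined with a theorem of Rosenthal \cite{Ros}. Statement (3) is obtained by duality in Section \ref{s:LB}.

We close by pointing out the other ideas that we borrow. The use of the derived projective limit for Fr\'echet spaces goes back to Palamodov \cite{Pal} and Vogt \cite{Vogt}, and Proposition \ref{p:obstruction} is a standard part of that theory. The definition of the space $Y$ is related to the example of K\"othe and Grothendieck mentioned above and to the Fr\'echet spaces of Moscatelli type \cite{BD,Mos}.

\section{Preliminaries}

Our general references are \cite{Kothe,MV} for locally convex spaces, \cite{AK} for Banach spaces and basic sequences, and \cite{Wen} for projective spectra.

\subsection{Notation}
We write $\N=\{1,2,\ldots\}$ and abbreviate locally convex Hausdorff space to lcHs. An \emph{operator} is a continuous linear map, and $L(F,G)$ is the space of all operators $F\to G$. Duals carry the strong topology unless stated otherwise. We say that $T\in L(F,G)$ \emph{factors through} $E$ if $T=S_2\circ S_1$ for some $S_1\in L(F,E)$ and $S_2\in L(E,G)$. We say that $E$ \emph{contains} $F$ if there is a linear topological embedding $F\to E$. The unit vectors of $c_0$ and $\ell^1$ are denoted by $e_l$.

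A sequence \eqref{ses} of Fr\'echet spaces and operators is \emph{exact} if it is algebraically exact. In that case $Q$ is open. Hence every operator on $Y$ that vanishes on $\iota(X)$ has the form $C\circ Q$ for a unique operator $C$ on $Z$.

\subsection{Projective spectra}
Whenever a Fr\'echet space is called $E$, we fix a fundamental increasing sequence $(q_r)_{r\in\N}$ of seminorms on it. The local Banach space $E_r$ is the completion of $(E/\ker q_r,q_r)$, and $\pi^r:E\to E_r$ and $\pi^r_{r+1}:E_{r+1}\to E_r$ are the canonical maps. For a lcHs $Z$, the spaces $L(Z,E_r)$ form a projective spectrum $\mathscr L(Z,E)$. Set
\[
\Psi:\prod_{r\in\N}L(Z,E_r)\to\prod_{r\in\N}L(Z,E_r),\quad (D_r)_{r}\mapsto(D_r-\pi^r_{r+1}\circ D_{r+1})_{r}.
\]
As $E$ is complete, $D\mapsto(\pi^r\circ D)_r$ is a bijection from $L(Z,E)$ onto $\ker\Psi$. The \emph{derived projective limit} of the spectrum is
\[
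\Proj^1\mathscr L(Z,E)=\Big(\prod_{r\in\N}L(Z,E_r)\Big)\Big/\im\Psi .
\]

\subsection{Classes of operators}
Reflexive and Montel operators were defined in the introduction. An operator is \emph{compact} if it maps some neighbourhood of zero to a relatively compact set. Compact operators are Montel, and Montel operators are reflexive.

An operator $S:X\to E$ between Fr\'echet spaces is \emph{unconditionally converging} if $S(We_l)\to0$ for every $W\in L(c_0,X)$. This is a reformulation of the usual definition by means of series, and it is the only form that we use. The next fact is essentially due to Bessaga and Pe{\l}czy\'nski \cite{BP}.

\begin{lemma}\label{l:uc}
Let $S:X\to E$ be an operator between Fr\'echet spaces. If $S$ is reflexive, or if $E$ does not contain $c_0$, then $S$ is unconditionally converging.
\end{lemma}

\begin{proof}
Suppose that $q_r(SWe_l)\not\to0$ for some $r\in\N$ and $W\in L(c_0,X)$. The sequence $(\pi^rSWe_l)_l$ is weakly null in $E_r$. By the Bessaga--Pe{\l}czy\'nski selection principle, it has a basic subsequence that is bounded away from zero. After restricting $W$ to the corresponding copy of $c_0$, we obtain $\delta>0$ such that $q_r(SWc)\geq\delta\|c\|$ for all $c\in c_0$. Thus $S\circ W$ is a topological embedding. So $E$ contains $c_0$ and, as $c_0$ is not reflexive, $S$ is not reflexive.
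\end{proof}

\section{An extension result for Fr\'echet spaces}\label{s:main}

We state the extension theorem in Subsection \ref{ss:statement}. The obstruction to extending a given operator is described in Subsection \ref{ss:obstruction}. We construct the exact sequence in Subsection \ref{ss:construction} and show in Subsection \ref{ss:vanishing} that the obstruction vanishes for it.

\subsection{Statement of the main result}\label{ss:statement}

\begin{theorem}\label{t:main}
For every separable Fr\'echet space $Z$ there is an exact sequence
\[ \SES{X}{Y}{Z}{\iota}{Q} \]
of separable Fr\'echet spaces with the following properties:
\begin{itemize}
\item[(i)] $Q$ is Montel.
\item[(ii)] For every Fr\'echet space $E$ and every unconditionally converging $S\in L(X,E)$ there is $T\in L(Y,E)$ such that $T\circ\iota=S$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{l:uc}, the restriction map $L(Y,E)\to L(X,E)$ is surjective for every Fr\'echet space $E$ that does not contain $c_0$. Some assumption on $S$ is necessary in (ii). Indeed, if $\id_X$ extends to $Y$, then $Q$ has a continuous linear right inverse, and (i) forces $Z$ to be a Montel space.
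\end{remark}

\subsection{Extension of operators and the derived projective limit}\label{ss:obstruction}

The following criterion is the counterpart for Fr\'echet spaces, and for a single operator, of the reduction in \cite[Subsection 3.3]{DN}.

\begin{proposition}\label{p:obstruction}
Let \eqref{ses} be an exact sequence of Fr\'echet spaces, let $E$ be a Fr\'echet space and let $S\in L(X,E)$. Suppose that there are $T_r\in L(Y,E_r)$ with $T_r\circ\iota=\pi^r\circ S$, $r\in\N$. Define $C_r\in L(Z,E_r)$ by
\[ C_r\circ Q=T_r-\pi^r_{r+1}\circ T_{r+1}. \]
Then there is $T\in L(Y,E)$ with $T\circ\iota=S$ if and only if the class of $(C_r)_r$ in $\Proj^1\mathscr L(Z,E)$ is zero.
\end{proposition}

\begin{proof}
The operator $C_r$ exists because $T_r-\pi^r_{r+1}T_{r+1}$ vanishes on $\iota(X)$. Suppose that $(C_r)_r=\Psi((D_r)_r)$. Then $T_r-D_rQ=\pi^r_{r+1}(T_{r+1}-D_{r+1}Q)$ for all $r$. Hence there is $T\in L(Y,E)$ with $\pi^rT=T_r-D_rQ$ for all $r$, and it satisfies $T\iota=S$. Conversely, if $T\iota=S$, then $T_r-\pi^rT=D_rQ$ for some $D_r\in L(Z,E_r)$, and $\Psi((D_r)_r)=(C_r)_r$.
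\end{proof}

\begin{remark}\label{r:nonzero}
The space $\Proj^1\mathscr L(Z,E)$ may be non-zero even if $E$ is Montel. Let $E$ be the kernel of a surjection from a Fr\'echet--Montel space $M$ onto $\ell^1$. Since $\ell^1$ is a projective Banach space, each $\pi^r:E\to E_r$ extends to $M$. However, $\id_E$ does not extend to $M$, because $M$ does not contain $\ell^1$. Thus $\Proj^1\mathscr L(\ell^1,E)\neq0$.
\end{remark}

\subsection{The exact sequence associated with a Banach space}\label{ss:construction}

Let $Z$ be a separable Banach space. We fix a compact operator $\kappa:c_0\to Z$ with dense range. For instance, one may take $\kappa(\eta)=\sum_k2^{-k}\eta_kz_k$, where $(z_k)_k$ is dense in the unit ball of $Z$.

Let $Y$ be the space of all $y=(z,a,b,h)$, where $z\in Z$, $a=(a_{ij})_{i,j\in\N}$ and $b=(b_{ij})_{i,j\in\N}$ are families in $Z$, and $h=(h_{ij})_{i,j\in\N}$ is a family in $c_0$, such that
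\begin{equation}\label{eq:decay}
(i\|a_{ij}\|)_{i,j}\in c_0(\N^2),\qquad \lim_{j\to\infty}j\|b_{ij}\|=0\quad\text{for each } i,
\end{equation}
and such that, for all $i,j\in\N$,
\begin{equation}\label{eq:relation}
z=a_{ij}+b_{ij}+\kappa(h_{ij}).
\end{equation}
We endow $Y$ with the increasing sequence of seminorms
\begin{equation}\label{eq:norm}
\|y\|_n=\max\Big\{\|z\|,\ \sup_{i,j\in\N}i\|a_{ij}\|,\ \sup_{i\leq n,\,j\in\N}j\|b_{ij}\|,\ \max_{i,j\leq n}\|h_{ij}\|\Big\},\qquad n\in\N.
\end{equation}
Then $Y$ is isomorphic to a closed subspace of $Z\times c_0(Z)\times c_0(Z)^{\N}\times c_0^{\N}$, so it is a separable Fr\'echet space. Define
\[ Q:Y\to Z,\quad (z,a,b,h)\mapsto z. \]
Set $X=\ker Q$ and let $\iota:X\to Y$ be the inclusion.

Next, we describe the Banach steps. For $n\in\N$ let $Y_n$ be the space of all
\[ \big(z,\ (a_{ij})_{i,j\in\N},\ (b_{ij})_{i\leq n,\,j\in\N},\ (h_{ij})_{i,j\leq n}\big) \]
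that satisfy \eqref{eq:decay}, and that satisfy \eqref{eq:relation} for $i,j\leq n$. It is a Banach space with the norm \eqref{eq:norm}. Deleting coordinates defines operators $\varrho^n:Y\to Y_n$ and $\varrho^n_m:Y_m\to Y_n$, $m\geq n$. Let $Q_n:Y_n\to Z$ be the projection onto the first coordinate and set $X_n=\ker Q_n$.

\begin{lemma}\label{l:dense}
For all $y\in Y_n$ and $\varepsilon>0$ there is $\tilde y\in Y$ such that $Q\tilde y=Q_ny$ and $\|\varrho^n\tilde y-y\|_n\leq\varepsilon$. In particular, $\varrho^n(Y)$ is dense in $Y_n$ and $\varrho^n(X)$ is dense in $X_n$.
\end{lemma}

\begin{proof}
Write $y=(z,a,b,h)$ and set $b_{ij}=0$ for $i>n$. For each pair $(i,j)$ with $\max\{i,j\}>n$ we use the density of the range of $\kappa$ to choose $h_{ij}\in c_0$ such that
\[ \|z-a_{ij}-b_{ij}-\kappa(h_{ij})\|\leq\varepsilon j^{-2}. \]
Now $h_{ij}$ is defined for all $i,j\in\N$. Put $\tilde b_{ij}=z-a_{ij}-\kappa(h_{ij})$. Then $j\|\tilde b_{ij}-b_{ij}\|\leq\varepsilon/j$ for all $i,j$. Hence $\tilde y=(z,a,\tilde b,h)$ belongs to $Y$ and has the required properties.
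\end{proof}

Each $Q_n$ has many right inverses, and the freedom to choose among them will be essential. Let $(J_i)_{i\in\N}$ be any sequence of integers with $J_i\geq i$. For $z\in Z$ we define $\sigma_n(z)=(z,a,b,0)\in Y_n$ by
\begin{equation}\label{eq:sigma}
a_{ij}=\begin{cases}z,& J_i<j\leq n,\\ 0,&\text{otherwise},\end{cases}
\qquad
b_{ij}=\begin{cases}z,& j\leq J_i,\\ 0,&\text{otherwise},\end{cases}
\end{equation}
where $b_{ij}$ is only defined for $i\leq n$. Both families have finite support, and $a_{ij}+b_{ij}=z$ for $i,j\leq n$. Hence $\sigma_n\in L(Z,Y_n)$ and $Q_n\circ\sigma_n=\id_Z$.

For $i\in\N$ and $j>n$, let $u^n_{ij}(z)$ be the element of $X_n$ with $a_{ij}=z$ and all other entries zero. It does belong to $X_n$, because \eqref{eq:relation} is not imposed at $(i,j)$. We have $u^n_{ij}\in L(Z,X_n)$ and, for $m\geq n$,
\begin{equation}\label{eq:difference}
\varrho^n_m\circ\sigma_m-\sigma_n=\sum_{i\in\N}\ \sum_{\max\{n,J_i\}<j\leq m}u^n_{ij},
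\end{equation}
where only finitely many terms occur.

\begin{lemma}\label{l:montel}
The operator $Q$ is surjective and Montel.
\end{lemma}

\begin{proof}
Since $Q_1$ is surjective, so is $Q$ by Lemma \ref{l:dense}. Let $B\subseteq Y$ be bounded and set $M_n=\sup_{y\in B}\|y\|_n$. Given $\varepsilon>0$, choose first $i$ with $M_1/i\leq\varepsilon$ and then $j\geq i$ with $M_i/j\leq\varepsilon$. For every $(z,a,b,h)\in B$ we obtain from \eqref{eq:relation} that
\[ \|z-\kappa(h_{ij})\|\leq2\varepsilon\qquad\text{and}\qquad\|h_{ij}\|\leq M_j. \]
As $\kappa$ is compact, $Q(B)$ lies within distance $2\varepsilon$ of a compact set. Since $\varepsilon$ is arbitrary, $Q(B)$ is relatively compact.
\end{proof}

We call the resulting sequence \eqref{ses} the \emph{exact sequence associated with the Banach space $Z$}. The choice of $\kappa$ will play no role.

\subsection{Vanishing of the obstruction}\label{ss:vanishing}

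We keep the notation of Subsection \ref{ss:construction}. Let $E$ be a Fr\'echet space and let $S\in L(X,E)$ be unconditionally converging. Choose $n_1<n_2<\cdots$ such that $q_r\circ S$ is dominated by a multiple of $\|\cdot\|_{n_r}$. By Lemma \ref{l:dense}, there are unique $S_r\in L(X_{n_r},E_r)$ with $S_r\varrho^{n_r}=\pi^rS$ on $X$, and they satisfy
\begin{equation}\label{eq:compatibleS}
\pi^r_{r+1}\circ S_{r+1}=S_r\circ\varrho^{n_r}_{n_{r+1}}\qquad\text{on }X_{n_{r+1}}.
\end{equation}
For $i,r\in\N$ and $j>n_r$ we set
\[ V^r_{ij}=S_r\circ u^{n_r}_{ij}\in L(Z,E_r). \]
It follows from \eqref{eq:compatibleS} that
\begin{equation}\label{eq:compatibleV}
\pi^r_{r+1}\circ V^{r+1}_{ij}=V^r_{ij},\qquad j>n_{r+1}.
\end{equation}
The assumption on $S$ is used only in the next lemma.

\begin{lemma}\label{l:series}
For all $i,r\in\N$, the series $\sum_{j>n_r}V^r_{ij}$ converges in the operator norm of $L(Z,E_r)$.
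\end{lemma}

\begin{proof}
Suppose that it does not. Then there are $\varepsilon>0$ and pairwise disjoint finite intervals $I_l$, $l\in\N$, of integers greater than $n_r$ such that $\|\sum_{j\in I_l}V^r_{ij}\|>\varepsilon$. Since $\kappa$ has dense range, we find $\eta_l\in c_0$ with
\[ \|\kappa(\eta_l)\|\leq1\qquad\text{and}\qquad\Big\|\sum_{j\in I_l}V^r_{ij}(\kappa(\eta_l))\Big\|>\varepsilon. \]
Let $w_l\in X$ be the element with $a_{ij}=\kappa(\eta_l)$ and $h_{ij}=-\eta_l$ for our fixed $i$ and all $j\in I_l$, all other entries being zero. Then $\varrho^{n_r}w_l=\sum_{j\in I_l}u^{n_r}_{ij}(\kappa(\eta_l))$, whence
\begin{equation}\label{eq:notnull}
q_r(Sw_l)>\varepsilon,\qquad l\in\N.
\end{equation}

Let $n\in\N$ and choose $l_0$ such that $\min I_l>n$ for $l>l_0$. For these $l$, the $h$-entries of $w_l$ do not contribute to $\|\cdot\|_n$. As the intervals are disjoint, every finitely supported scalar sequence $(c_l)_l$ satisfies
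\[ \Big\|\sum_lc_lw_l\Big\|_n\leq\Big(i+\sum_{l\leq l_0}\|w_l\|_n\Big)\sup_l|c_l|. \]
Hence there is $W\in L(c_0,X)$ with $We_l=w_l$ for all $l$. Since $S$ is unconditionally converging, this contradicts \eqref{eq:notnull}.
\end{proof}

\begin{proposition}\label{p:banach}
There is $T\in L(Y,E)$ such that $T\circ\iota=S$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:series}, for each $i\in\N$ we may choose $J_i\geq n_i$ such that
\begin{equation}\label{eq:tails}
\Big\|\sum_{j>J_i}V^r_{ij}\Big\|\leq2^{-i},\qquad r=1,\ldots,i.
\end{equation}
Note that $J_i\geq i$. Let $\sigma_n$ be the right inverses \eqref{eq:sigma} given by this sequence. The operator $\varrho^{n_r}-\sigma_{n_r}Q$ maps $Y$ into $X_{n_r}$ and coincides with $\varrho^{n_r}$ on $X$. Therefore
\[ T_r=S_r\circ(\varrho^{n_r}-\sigma_{n_r}Q)\in L(Y,E_r) \]
extends $\pi^rS$. By \eqref{eq:compatibleS} and \eqref{eq:difference}, the operators $C_r$ from Proposition \ref{p:obstruction} are
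\[
C_r=S_r\circ\big(\varrho^{n_r}_{n_{r+1}}\sigma_{n_{r+1}}-\sigma_{n_r}\big)=\sum_{i\in\N}\ \sum_{\max\{n_r,J_i\}<j\leq n_{r+1}}V^r_{ij}.
\]
Define
\[ D_r=\sum_{i\in\N}\ \sum_{j>\max\{n_r,J_i\}}V^r_{ij}. \]
The inner series converge by Lemma \ref{l:series}. For $i\geq r$ we have $\max\{n_r,J_i\}=J_i$, so the outer series converges absolutely by \eqref{eq:tails}. Thus $D_r\in L(Z,E_r)$. By \eqref{eq:compatibleV},
\[ \pi^r_{r+1}\circ D_{r+1}=\sum_{i\in\N}\ \sum_{j>\max\{n_{r+1},J_i\}}V^r_{ij}=D_r-C_r. \]
This means that $(C_r)_r=\Psi((D_r)_r)$, and Proposition \ref{p:obstruction} provides $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $Z$ is a Banach space, its associated exact sequence satisfies (i) and (ii) by Lemma \ref{l:montel} and Proposition \ref{p:banach}.

In general, let $Z_l$, $l\in\N$, be the local Banach spaces of $Z$, with canonical maps $\theta^l:Z\to Z_l$. They are separable. Let
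\[ 0\longrightarrow X^{(l)}\longrightarrow Y^{(l)}\xrightarrow{\ Q^{(l)}\ }Z_l\longrightarrow0 \]
be the exact sequence associated with $Z_l$. Consider the separable Fr\'echet space
\[ Y=\Big\{(z,(y_l)_l)\in Z\times\prod_{l\in\N}Y^{(l)}\ \Big|\ Q^{(l)}y_l=\theta^lz\text{ for all }l\Big\} \]
and the operator $Q:Y\to Z$, $(z,(y_l)_l)\mapsto z$. Then $Q$ is surjective, and its kernel may be identified with $X=\prod_lX^{(l)}$. If $B\subseteq Y$ is bounded, then $\theta^l(Q(B))$ is relatively compact for each $l$ because $Q^{(l)}$ is Montel. Hence $Q(B)$ is relatively compact, which shows (i).

Let $S\in L(X,E)$ be unconditionally converging and let $E^{(l)}$ be the closure of $S(X^{(l)})$ in $E$. The restriction $X^{(l)}\to E^{(l)}$ of $S$ is unconditionally converging, so it has an extension $T^{(l)}\in L(Y^{(l)},E^{(l)})$. Since $S$ is continuous on the product $X$, each seminorm $q_r$ vanishes on $E^{(l)}$ for all but finitely many $l$. Consequently,
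\[ T(z,(y_l)_l)=\sum_{l\in\N}T^{(l)}y_l \]
defines an operator $T:Y\to E$, and $T$ extends $S$.
\end{proof}

\section{The factorization of operators between Fr\'echet spaces}\label{s:frechet}

Theorem \ref{t:main} allows us to cancel $Q$ from a factorization.

\begin{proposition}\label{p:cancel}
Let $Z$ be a separable Fr\'echet space and let $Q:Y\to Z$ be as in Theorem \ref{t:main}. Let $E$ be a Fr\'echet space, $G$ a lcHs and $A\in L(Z,G)$. Suppose that $A\circ Q=S_2\circ S_1$, where $S_1\in L(Y,E)$ is unconditionally converging and $S_2\in L(E,G)$. Then $A=S_2\circ R$ for some $R\in L(Z,E)$.
\end{proposition}

\begin{proof}
The operator $S_1\iota$ is unconditionally converging and takes its values in the Fr\'echet space $\ker S_2$. By Theorem \ref{t:main}(ii), it has an extension $T\in L(Y,\ker S_2)$. As $S_1-T$ vanishes on $\iota(X)$, there is $R\in L(Z,E)$ with $S_1-T=RQ$. Then $S_2RQ=S_2S_1=AQ$, and the claim follows because $Q$ is surjective.
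\end{proof}

\begin{theorem}\label{t:irreducible}
Let $Z$ be a separable Fr\'echet space. The Montel surjection $Q:Y\to Z$ from Theorem \ref{t:main} has the following properties:
\begin{itemize}
\item[(i)] Every Fr\'echet space through which $Q$ factors contains $c_0$ or has a complemented subspace isomorphic to $Z$.
\item[(ii)] If $Z$ is not reflexive (not Montel), then $Q$ is not a product of two reflexive (Montel) operators between Fr\'echet spaces. In particular, it does not factor through a reflexive (Montel) Fr\'echet space.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Q=S_2S_1$ be a factorization through a Fr\'echet space $E$. Suppose that $E$ does not contain $c_0$ or that $S_1$ is reflexive. By Lemma \ref{l:uc} and Proposition \ref{p:cancel}, we have $\id_Z=S_2R$ for some $R\in L(Z,E)$. This gives (i). If, in addition, $S_2$ is reflexive (Montel), then so is $\id_Z$, which gives (ii).
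\end{proof}

\begin{example}
Consider the exact sequence associated with $Z=c_0$. Then $Y$ is isomorphic to a closed subspace of $c_0^{\N}$, and every Fr\'echet space through which the Montel operator $Q:Y\to c_0$ factors contains $c_0$. Each $Y_n$ embeds into $c_0$ and so has a separable dual. Therefore $Y'$ is separable, and $Y$ is distinguished \cite[\S 29.3, \S 29.4]{Kothe}. Hence the theorem of D\'{\i}az and Doma\'nski \cite{DiazD} does not extend from distinguished K\"othe spaces of order one to all distinguished Fr\'echet spaces.
\end{example}

We now determine the range spaces for which a factorization theorem holds. A single domain suffices to test this.

\begin{theorem}\label{t:range}
Let $Y$ be the middle space of the exact sequence associated with $\ell^1$. For a Fr\'echet space $G$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $G$ is reflexive (Montel).
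\item[(ii)] Every reflexive (Montel) operator from a Fr\'echet space into $G$ factors through a reflexive (Montel) Fr\'echet space.
\item[(iii)] Every Montel operator $Y\to G$ factors through a reflexive (Montel) Fr\'echet space.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are trivial. Assume (iii) and let $(g_k)_k$ be a bounded sequence in $G$. Define $A\in L(\ell^1,G)$ by $Ae_k=g_k$. The operator $AQ$ is Montel, so it factors through a reflexive (Montel) Fr\'echet space $E$. By Lemma \ref{l:uc} and Proposition \ref{p:cancel}, $A$ itself factors through $E$. Hence $\{g_k\mid k\in\N\}$ is relatively weakly compact (relatively compact). In the first case, $G$ is reflexive by Eberlein's theorem \cite[\S 24.2]{Kothe}. In the second case, $G$ is Montel because it is metrizable.
\end{proof}

\section{A Montel operator that factors only through universal spaces}\label{s:universal}

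The results of Section \ref{s:frechet} say nothing about factorizations through spaces that contain $c_0$. The next theorem covers these as well.

\begin{theorem}\label{t:universal}
Let $Q:Y\to Z$ be the Montel surjection in the exact sequence associated with $Z=C([0,1]^2)$.
\begin{itemize}
\item[(i)] Every Fr\'echet space through which $Q$ factors contains $C[0,1]$.
\item[(ii)] The operator $Q^{\N}:Y^{\N}\to Z^{\N}$, $(y_l)_l\mapsto(Qy_l)_l$, is Montel, and every Fr\'echet space through which it factors contains every separable Fr\'echet space.
\end{itemize}
\end{theorem}

We prepare the proof with a result about an arbitrary separable Banach space $Z$ and its associated exact sequence. We again glue stepwise right inverses of $Q$, but now only over a subspace of $Z$. For $n,m\in\N$ and $z\in Z$, let $v_{n,m}(z)$ be the element of $X$ with
\[ a_{ij}=z,\qquad b_{ij}=-z,\qquad\text{for } i\leq n,\ j\leq m, \]
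and all other entries zero. Then $v_{n,m}\in L(Z,X)$.

\begin{proposition}\label{p:basic}
Let $Q=S_2\circ S_1$ be a factorization through a Fr\'echet space $E$. For $m\in\N$ define
\[ A_m:Z\to(E_m)^m,\quad z\mapsto\big(\pi^mS_1v_{n,m}(z)\big)_{n=1}^m, \]
where $(E_m)^m$ carries the maximum norm. If $(z_m)_m$ is a normalized basic sequence in $Z$ with $\|A_mz_m\|<2^{-m}$ for all $m$, then $E$ contains the closed linear span of $(z_m)_m$.
\end{proposition}

\begin{proof}
A sufficiently small perturbation of $(z_m)_m$ is an equivalent basic sequence and still satisfies the strict inequalities. We may thus assume that $z_m=\kappa(\eta_m)$ with $\eta_m\in c_0$. Let $K\geq1$ be the basis constant of $(z_m)_m$ and let $Z_0$ be its linear span. For $z=\sum_mc_mz_m\in Z_0$ we set $z^{[j]}=\sum_{m\geq j}c_mz_m$. Then $\|z^{[j]}\|\leq2K\|z\|$ and $|c_m|\leq2K\|z\|$.

For $n\geq0$ we define a linear map $\tau_n:Z_0\to Y$, $z\mapsto(z,a,b,h)$, by
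\[
(a_{ij},b_{ij})=\begin{cases}(z^{[j]},0),&i\leq n,\\ (0,z^{[j]}),&i>n,\end{cases}
\qquad h_{ij}=\sum_{m<j}c_m\eta_m.
\]
Here \eqref{eq:relation} is clear, and \eqref{eq:decay} holds because $z^{[j]}=0$ for large $j$. For $n\geq1$ we have
\[
\|\tau_nz\|_n\leq2K\max\Big\{n,\sum_{m<n}\|\eta_m\|\Big\}\|z\|
\qquad\text{and}\qquad
\tau_nz-\tau_0z=\sum_mc_mv_{n,m}(z_m).
\]

Let $r\in\N$. Choose $n\in\N$ and $C>0$ such that $q_r(S_1y)\leq C\|y\|_n$ for all $y\in Y$. Then
\[
q_r(S_1\tau_0z)\leq C\|\tau_nz\|_n+2K\|z\|\sum_{m\in\N}q_r\big(S_1v_{n,m}(z_m)\big),\qquad z\in Z_0.
\]
The series converges, since its terms with $m\geq\max\{n,r\}$ are at most $\|A_mz_m\|<2^{-m}$. Hence $S_1\tau_0$ is continuous and extends to an operator $R:\overline{Z_0}\to E$. From $Q\tau_0z=z$ we obtain $S_2Rz=z$ for all $z\in\overline{Z_0}$. So $R$ is a topological embedding.
\end{proof}

We need the following theorem of Rosenthal \cite{Ros}: \emph{if $A$ is an operator from $C[0,1]$ into a Banach space and the range of $A^t$ is not norm separable, then $A$ is a topological embedding on some subspace isomorphic to $C[0,1]$.} It also applies to operators on $C([0,1]^2)$, as this space is isomorphic to $C[0,1]$ by Miljutin's theorem \cite[Section 4.4]{AK}.

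\begin{proof}[Proof of Theorem \ref{t:universal}]
(i) Let $Q=S_2S_1$ be a factorization through a Fr\'echet space $E$, and suppose that $E$ does not contain $C[0,1]$. If $\pi^mS_1v_{n,m}$ is a topological embedding on a subspace of $Z$, then so is $S_1v_{n,m}:Z\to E$. By Rosenthal's theorem, the transpose of each $\pi^mS_1v_{n,m}$ therefore has separable range. Hence, with $A_m$ as in Proposition \ref{p:basic},
\[ \mathcal M=\bigcup_{m\in\N}\im A_m^t \]
is a norm separable set of measures on $[0,1]^2$. For a fixed measure $\nu$ we have $|\nu|([0,1]\times\{s\})=0$ for all but countably many $s$. Applying this to a dense sequence in $\mathcal M$, we find $s_0\in[0,1]$ such that
\begin{equation}\label{eq:null}
|\nu|([0,1]\times\{s_0\})=0,\qquad\nu\in\mathcal M.
\end{equation}

Let $(f_m)_m$ be a normalized monotone basis of $C[0,1]$, for instance the Faber--Schauder system. We write $(f\otimes\varphi)(t,s)=f(t)\varphi(s)$. Starting with $\varphi_0=1$, we construct $\varphi_m\in C[0,1]$ such that
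\[
0\leq\varphi_m\leq\varphi_{m-1},\qquad\varphi_m(s_0)=1,\qquad\|A_m(f_m\otimes\varphi_m)\|<2^{-m}.
\]
Given $\varphi_{m-1}$, set $\psi_l(s)=\varphi_{m-1}(s)\max\{0,1-l|s-s_0|\}$ for $l\in\N$. By \eqref{eq:null} and dominated convergence, $A_m(f_m\otimes\psi_l)\to0$ weakly as $l\to\infty$. By Mazur's theorem, a suitable convex combination of the functions $\psi_l$ may be taken as $\varphi_m$.

Put $z_m=f_m\otimes\varphi_m$. Let $c_1,\ldots,c_k$ be scalars and set $g_m=\sum_{l\leq m}c_lf_l$. Summation by parts gives
\[
\sum_{m\leq k}c_mz_m=\sum_{m<k}g_m\otimes(\varphi_m-\varphi_{m+1})+g_k\otimes\varphi_k.
\]
The second factors on the right are non-negative and add up to $\varphi_1\leq1$. Moreover, $\|g_m\|\leq\|g_k\|$ for $m\leq k$. Hence $\|\sum_{m\leq k}c_mz_m\|\leq\|g_k\|$, and evaluation at $s=s_0$ shows that equality holds. Thus $(z_m)_m$ is a normalized basic sequence whose closed linear span is isometric to $C[0,1]$. By Proposition \ref{p:basic}, $E$ contains $C[0,1]$, a contradiction.

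(ii) The operator $Q^{\N}$ is Montel by Tychonoff's theorem. Let $Q^{\N}=S_2S_1$ be a factorization through a Fr\'echet space $E$. Denote by $E^{(l)}$ the closure of the image under $S_1$ of the $l$-th factor of $Y^{\N}$. Then $Q$ factors through $E^{(l)}$, so (i) yields a topological embedding $R_l:C[0,1]\to E^{(l)}$. Choose $r(l)\in\N$ and $K_l>0$ such that
\[ \|g\|\leq K_l\,q_{r(l)}(R_lg),\qquad g\in C[0,1]. \]
By the continuity of $S_1$, each $q_r$ vanishes on $E^{(l)}$ for all but finitely many $l$. After passing to a subsequence, we may therefore assume that $q_{r(l)}\circ R_k=0$ whenever $k>l$. For the same reason,
\[ R:C[0,1]^{\N}\to E,\quad g=(g_l)_l\mapsto\sum_{l\in\N}R_lg_l \]
is a well-defined operator. It satisfies
\[ \|g_l\|\leq K_l\Big(q_{r(l)}(Rg)+\sum_{k<l}q_{r(l)}(R_kg_k)\Big),\qquad l\in\N. \]
By induction on $l$, each $\|g_l\|$ is dominated by a continuous seminorm of $Rg$. So $R$ is a topological embedding. Finally, every separable Fr\'echet space embeds into the product of its local Banach spaces, and hence into $C[0,1]^{\N}$ by the Banach--Mazur theorem.
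\end{proof}

\begin{corollary}
Let $\mathcal P$ be a class of Fr\'echet spaces that is stable under isomorphisms and under passing to closed subspaces. Every Montel operator between separable Fr\'echet spaces factors through a member of $\mathcal P$ if and only if all separable Fr\'echet spaces belong to $\mathcal P$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{t:universal}(ii). It is sufficient because every operator factors through its domain.
\end{proof}

\section{The factorization of operators between $(LB)$-spaces}\label{s:LB}

We now dualize the exact sequence associated with $Z=\ell^1$. By Lemma \ref{l:dense}, $Y_n'$ may be identified with the space of all linear functionals on $Y$ that are bounded with respect to $\|\cdot\|_n$. Let $B_n$ be its closed unit ball and consider the $(LB)$-space
\[ Y'_{\mathrm{ind}}=\Ind(Y_n')_{n\in\N}, \]
whose underlying vector space is $Y'$. An $(LB)$-space is complete if the closed unit balls of its steps are compact for some Hausdorff locally convex topology on it \cite{Mujica}. As each $B_n$ is $\sigma(Y',Y)$-compact, $Y'_{\mathrm{ind}}$ is complete.

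\begin{lemma}\label{l:transpose}
The operator $Q^t:\ell^\infty\to Y'_{\mathrm{ind}}$ is compact.
\end{lemma}

\begin{proof}
Let $B$ be the closed unit ball of $\ell^\infty$. For $\xi\in B$, $y=(z,a,b,h)\in Y$ and $i,j\in\N$, relation \eqref{eq:relation} gives
\[ \ev{Q^t\xi}{y}=\ev{\xi}{a_{ij}}+\ev{\xi}{b_{ij}}+\ev{\kappa^t\xi}{h_{ij}}. \]
Since $\kappa^t$ is compact, it follows that
\[ Q^t(B)\subseteq i^{-1}B_1+j^{-1}B_i+K_{ij} \]
for some compact subset $K_{ij}$ of $Y'_{\max\{i,j\}}$. Given a neighbourhood of zero $U$ in $Y'_{\mathrm{ind}}$, we can choose first $i$ and then $j$ such that $i^{-1}B_1+j^{-1}B_i\subseteq U$. Hence $Q^t(B)$ is precompact, and thus relatively compact.
\end{proof}

\begin{theorem}\label{t:LB}
For a complete $(LB)$-space $G$ the following statements are equivalent:
\begin{itemize}
\item[(i)] $G$ is reflexive (Montel).
\item[(ii)] Every reflexive (Montel) operator from $G$ into a complete $(LB)$-space factors through a reflexive (Montel) $(LB)$-space.
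\item[(iii)] Every compact operator $G\to Y'_{\mathrm{ind}}$ factors through a reflexive (Montel) $(DF)$-space.
\end{itemize}
\end{theorem}

\begin{proof}
Only (iii) $\Rightarrow$ (i) requires a proof. Let $(g'_k)_k$ be a bounded sequence in the Fr\'echet space $G'$. It is equicontinuous, so we obtain operators
\[ A:\ell^1\to G',\ e_k\mapsto g'_k,\qquad\text{and}\qquad P:G\to\ell^\infty,\ g\mapsto(\ev{g'_k}{g})_k. \]
By Lemma \ref{l:transpose}, $Q^tP$ is compact. Hence $Q^tP=T_2T_1$, where $T_1\in L(G,M)$, $T_2\in L(M,Y'_{\mathrm{ind}})$ and $M$ is a reflexive (Montel) $(DF)$-space. Then $M'$ is a reflexive (Montel) Fr\'echet space.

Define $S_1:Y\to M'$ by $\ev{S_1y}{x}=\ev{T_2x}{y}$, $x\in M$. The image under $T_2$ of a bounded subset of $M$ is pointwise bounded on $Y$ and thus equicontinuous. So $S_1$ is continuous. For $y\in Y$ and $g\in G$ we have
\[ \ev{AQy}{g}=\ev{Q^tPg}{y}=\ev{S_1y}{T_1g}, \]
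that is, $AQ=T_1^tS_1$. By Lemma \ref{l:uc} and Proposition \ref{p:cancel}, $A$ factors through $M'$. Hence $\{g'_k\mid k\in\N\}$ is relatively weakly compact (relatively compact) in $G'$.

As in the proof of Theorem \ref{t:range}, we conclude that $G'$ is reflexive (Montel), and then so is $G''$. The space $G$ is barrelled and complete, so it is a closed topological subspace of $G''$. Its bounded sets are therefore relatively weakly compact (relatively compact), which proves (i).
\end{proof}

\begin{remark}
For Banach spaces $G$, Theorem \ref{t:LB} strengthens the result of Bonet and Wright \cite{BW} recalled in the introduction. The domain may be any non-reflexive Banach space, and all reflexive $(DF)$-spaces are excluded as intermediate spaces, not only the reflexive Banach spaces.
\end{remark}

\end{document}
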